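\documentclass[letterpaper,12pt]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\sSet}{\mathbf{sSet}}
\newcommand{\Ho}{\mathrm{Ho}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\RMap}{\mathbf{R}\mathrm{Map}}
\newcommand{\Spec}{\mathrm{Spec}\,}
\newcommand{\sh}{\mathrm{sh}}
\newcommand{\et}{\mathrm{\acute{e}t}}
\newcommand{\colim}{\varinjlim}

\begin{document}
\title{\'Etale Homotopy Types up to Pro-Isomorphism}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Misamore showed that ordinary and bisimplicial hypercovers give pro-isomorphic
\'etale homotopy types $T(X)$ and $T_b(X)$ when the simplicial sheaf $X$ is
connected, locally fibrant and suitably pointed. This is strengthened here to an
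equivalence of pointed pro-spaces, valid for every $X$ and every point. The common
type is then compared with the two other standard models, without truncation or
completion. It is equivalent to Friedlander's \'etale topological type for
degreewise geometrically unibranch simplicial schemes satisfying a mild finiteness
condition. On the other hand, there is a simplicial affine scheme of finite type
over $\CC$ for which the two are not even abstractly pro-isomorphic. Finally, for a
connected separated noetherian scheme $X$, the map from $T(X)$ to the shape of the
\'etale $\infty$-topos is a pro-isomorphism exactly when $X$ is henselian local
with separably closed or real closed residue field.
\end{abstract}

\section{Introduction}

Artin and Mazur (\cite{AM}) attach to a locally noetherian scheme the pro-object of
$\Ho(\sSet)$ formed by the connected components of its \'etale hypercovers. Four
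extensions of this construction will be considered. For a simplicial sheaf $X$ one
may follow Schmidt (\cite{Sc}) and use local trivial fibrations $V\to X$, obtaining
a pro-object $T(X)$. One may instead use diagonals of bisimplicial hypercovers of
$X$ by arbitrary sheaves, obtaining $T_b(X)$. For a simplicial scheme there is
Friedlander's \'etale topological type $X_\et$ (\cite{Fr}), whose bisimplicial
hypercovers are rigid, and in particular \'etale over $X$. Lastly, the \'etale
$\infty$-topos of a scheme has a shape $\sh(X)$ ($7.1.6$, \cite{Lu}). These objects
are \emph{weakly equivalent} wherever they are defined, meaning that they agree
after Postnikov truncation. A weak equivalence does not control maps into a space
such as $BU$; for that one needs a pro-isomorphism.

Misamore ($5.3$, \cite{Mi}) proved that $T(X,z)$ and $T_b(X,z)$ are pro-isomorphic
if $X$ is connected and locally fibrant and the point of the site comes from one of
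its objects. Since then Barnea and Schlank (\cite{BS}) have lifted the Artin-Mazur
type to a pro-space by deriving the functor of connected components. Hoyois
($5.6$, \cite{Ho}) has identified $X_\et$, for a \emph{scheme} $X$, with the shape of
the \emph{hypercomplete} \'etale $\infty$-topos. Carchedi (\cite{Ca}) and Chough
(\cite{Ch}) have extended these approaches to stacks. For simplicial schemes,
Isaksen (\cite{Is}) showed that $X_\et$ is weakly equivalent to the realization of
the types $(X_s)_\et$, and Chough compares $X_\et$ with the derived construction.

The natural question is whether all four models agree before truncation. The first
two always do: by Theorem \ref{sheafthm}, for any simplicial sheaf and any point,
they are the images of a single pointed pro-space $h(X)$. The proof is short, and
adds one adjunction to the method of Barnea and Schlank.

Friedlander's model is more delicate, because the degeneracies of a simplicial
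scheme need not be \'etale. Refining a rigid hypercover over $X_s$ will usually
force a refinement over $X_0$, and this cannot be done for infinitely many $s$.
Theorem \ref{rigidthm} shows that there is nevertheless an equivalence of
pro-spaces
\begin{displaymath}
h(X)\simeq X_\et
\end{displaymath}
if each $X_s$ is geometrically unibranch and of finite virtual dimension. This
covers all degreewise normal simplicial schemes of finite type over $\Z$ or over a
separably closed, local or global field. The main tools are Gabber's affine base
change theorem and the affine \'etale neighbourhoods of Alper, Hall,
Halpern-Leistner and Rydh. The unibranch condition cannot be omitted: Theorem
\ref{counter} gives a simplicial affine $\CC$-scheme for which $X_\et$ and $T_b(X)$
are not pro-isomorphic. A comparison that applies to all simplicial schemes, as in
\cite{Is} or \cite{Ch}, can therefore hold only as a weak equivalence.

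The fourth model almost never agrees with the others. Theorem \ref{shapethm} shows,
for a connected separated noetherian scheme, that $h(X)\to\sh(X)$ is a
pro-isomorphism if and only if $X$ is henselian local and its residue field has
finite absolute Galois group. In particular the shapes of $\mathbb{A}^1_\CC$ and
$\Spec\Z$ are not contractible. The starting point is the failure of
hypercompleteness for $B\Z_p$, due to Wieland ($7.2.2.31$, \cite{Lu}), in the
$K$-theoretic form given by Clausen and Mathew (\S$4$, \cite{CM}). The new
ingredient is a construction of global classes which detect this failure. An
analogous non-contractibility is known for the condensed homotopy type (see
\cite{Ma}).

Two cases are not decided here: Theorem \ref{rigidthm}(b) without the finiteness
condition, and Theorem \ref{shapethm} for schemes that are neither separated nor
Jacobson.

\section{Systems of hypercovers} \label{secthyp}

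Simplicial sheaves on a small site $\mc{C}$ are given the injective model structure
(\cite{Ja}). Function complexes are written $\Map$, their derived versions $\RMap$,
and the constant sheaf functor $\Gamma^\ast$. A map $V\to W$ is a \emph{hypercover}
if
\begin{equation} \label{corner}
V^B\to V^A\times_{W^A}W^B
\end{equation}
is an epimorphism in degree zero for each inclusion $A\subset B$ of finite
simplicial sets. Equivalently, it is a local fibration and a local weak
equivalence. The map (\ref{corner}) is then a hypercover as well.

The first index of a bisimplicial sheaf $U_{s,t}$ is called horizontal, and a
simplicial sheaf is regarded as vertically constant. A map $U'\to U$ is a
\emph{bisimplicial hypercover} if each $U'_{s,\bullet}\to U_{s,\bullet}$ is a
hypercover. Both kinds of hypercover are stable under composition and pullback. If
$U$ is a bisimplicial hypercover of a simplicial sheaf $X$, then its diagonal
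$dU\to X$ is a local weak equivalence ($2.1$, \cite{Mi}). Write $L_{s,t}$ and
$M_{s,t}$ for the latching and matching objects for the Reedy category
$\Delta\times\Delta$, and $d_\ast$ for the right adjoint of $d$.

\begin{lem} \label{adj}
Suppose $V\to dU$ is a hypercover, and put $R=U\times_{d_\ast dU}d_\ast V$. Then
maps $U'\to R$ over $U$ correspond to maps $dU'\to V$ over $dU$, the map $R\to U$
is a bisimplicial hypercover, and each map
\begin{displaymath}
R_{s,t}\to U_{s,t}\times_{M_{s,t}U}M_{s,t}R
\end{displaymath}
is an epimorphism.
\end{lem}
\begin{proof}
The first claim is the adjunction. The second follows from
$(d_\ast V)_{s,\bullet}=V^{\Delta^s}$. The displayed map is a pullback of the degree
zero part of (\ref{corner}), for $B=\Delta^s\times\Delta^t$ and $A$ its boundary.
\end{proof}

Say that a cofiltered diagram $\{W_i\}$ \emph{absorbs} a map $V\to W_i$ if some
transition map $W_j\to W_i$ lifts to $V$. For a locally fibrant simplicial sheaf
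$Y$, choose an injective fibrant model $Y\to Z$ and put $Y'=Y\times_Z Z^{\Delta^1}$.
The endpoint map $Y'\to Z$ is a hypercover by Brown's factorization lemma
(\cite{Br}), and hence so are the maps
\begin{displaymath}
q_n:(Y')^{\Delta^n}\to
(Y')^{\partial\Delta^n}\times_{Z^{\partial\Delta^n}}Z^{\Delta^n},\qquad n\geq0 .
\end{displaymath}
The next lemma is a form of Verdier's theorem. Its hypothesis is modelled on the
cofibrancy condition of \cite{BS}.

\begin{lem} \label{verdier}
Suppose $\{W_i\to X\}$ is a cofiltered diagram of local weak equivalences which
absorbs all pullbacks of the maps $q_n$. Then
\begin{displaymath}
\colim_i\Map(W_i,Y)\simeq\RMap(X,Y).
\end{displaymath}
\end{lem}
\begin{proof}
Consider the maps
\begin{displaymath}
\colim\Map(W_i,Y)\to\colim\Map(W_i,Y')\to\colim\Map(W_i,Z)\leftarrow\Map(X,Z).
\end{displaymath}
The first is a weak equivalence because $Y\to Y'$ is a simplicial homotopy
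equivalence. The last is one because $Z$ is injective fibrant. A lifting problem
for the middle map against $\partial\Delta^n\subset\Delta^n$ is a map from some
$W_i$ to the target of $q_n$. By hypothesis it is solved on some $W_j$, so the
middle map is a trivial fibration.
\end{proof}

Now let $x$ be any point of the topos of sheaves on $\mc{C}$. A \emph{pointed}
simplicial sheaf is a pair $(X,z)$ with $z\in x^\ast X_0$, and similarly in the
bisimplicial case. Since $x^\ast$ preserves epimorphisms, any hypercover of a
pointed object can be made into a pointed map.

\begin{lem} \label{systems}
Every pointed simplicial sheaf $X$ has a diagram $\{U_i\}$ of pointed bisimplicial
hypercovers, indexed by a directed set, which absorbs each pointed bisimplicial
hypercover of each $U_i$ by a pointed lift. This diagram is cofinal in the category
of pointed bisimplicial hypercovers of $X$ and pointed fibrewise homotopy classes
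of maps. The same is true for ordinary hypercovers, and without points.
\end{lem}
\begin{proof}
This is a small object argument (cf. \S$3$, \cite{BS}). A pointed hypercover of $U$
contains a pointed subhypercover of cardinality bounded in terms of $U$ and
$\mc{C}$: start with a section carrying the base point, and close up countably often
under chosen local lifts. So only a set of hypercovers of each $U$ need be absorbed.

Begin with the diagram consisting of $X$ alone, indexed by a singleton $I_0$. Given
the diagram on $I_k$, let $I_{k+1}$ consist of the pairs $(i,F)$, where $i\in I_k$
and $F$ is a finite set of chosen hypercovers $U\to U_j$ with $j\leq i$. Order these
pairs componentwise. Let $U_{(i,F)}$ be the fibre product over $U_i$ of the
pullbacks of the members of $F$. Embed $I_k$ in $I_{k+1}$ by
$i\mapsto(i,\emptyset)$. The union of the $I_k$ is directed and gives the required
diagram.

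Every pointed hypercover $U$ of $X$ receives a pointed map from some $U_i$. Given
two such maps, pull back the fibrewise path object along $U_i\to U\times_XU$, taking
paths vertically in the bisimplicial case. The result is a hypercover of $U_i$,
pointed by the constant path. It is absorbed, so the two maps become pointed
fibrewise homotopic on some $U_j$. These two properties show that the homotopy
category in question is cofiltered and that the diagram is cofinal in it.
\end{proof}

\section{The pro-space of a simplicial sheaf}

A \emph{pro-space} will mean a pro-object in the $\infty$-category of spaces, or
equivalently an accessible left exact functor from spaces to spaces (see \S$2$,
\cite{Ho}). An equivalence of pro-spaces induces a pro-isomorphism in $\Ho(\sSet)$,
and a pointed equivalence induces one in $\Ho(\sSet_\ast)$.

For a simplicial sheaf $X$ and a Kan complex $K$ put
\begin{displaymath}
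K(X)=\RMap(X,\Gamma^\ast K),
\end{displaymath}
and let $h(X)$ be the pro-space $K\mapsto K(X)$. This is the shape of the
$\infty$-topos of hypercomplete sheaves over $X$. The functor $h$ inverts local weak
equivalences and preserves homotopy colimits. A point $z$ of $X$ gives an evaluation
map $K(X)\to K$, that is, a base point of $h(X)$.

Suppose $\mc{C}$ is locally connected, so that $\Gamma^\ast$ has a left adjoint
$\Pi$. The maps $\Map(\Pi W,K)=\Map(W,\Gamma^\ast K)\to K(W)$ define a natural map
$h(W)\to\Pi W$, which is pointed if $W$ is. Any cofiltered diagram of local weak
equivalences $W_i\to X$ therefore has a canonical map
\begin{equation} \label{can}
h(X)\to\{\Pi W_i\}.
\end{equation}
The types $T(X,z)$ and $T_b(X,z)$ are obtained by applying $\Pi$ and $\Pi d$ to the
two homotopy categories of Lemma \ref{systems}.

\begin{thm} \label{sheafthm}
Suppose $\mc{C}$ is a locally connected small site with an arbitrary point, and
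$(X,z)$ is any pointed simplicial sheaf on $\mc{C}$. Let $\{V_i\}$ and $\{U_j\}$ be
diagrams of ordinary and bisimplicial hypercovers as in Lemma \ref{systems}. Then
the canonical maps
\begin{displaymath}
\{\Pi V_i\}\leftarrow h(X)\to\{\Pi dU_j\}
\end{displaymath}
are equivalences of pointed pro-spaces. In particular $T(X,z)\cong T_b(X,z)$
naturally in $(X,z)$, and both types invert pointed local weak equivalences. The
unpointed statements also hold.
\end{thm}
\begin{proof}
The diagram $\{V_i\}$ absorbs all hypercovers. So does $\{dU_j\}$: given
$V\to dU_j$, the bisimplicial hypercover $R\to U_j$ of Lemma \ref{adj} is absorbed
by $\{U_j\}$, and a lift $U_k\to R$ is a lift $dU_k\to V$. Lemma \ref{verdier} with
$Y=\Gamma^\ast K$ now shows that both maps are equivalences. By cofinality their
targets represent $T(X,z)$ and $T_b(X,z)$. A map $X'\to X$ acts on these types by
pullback of hypercovers, so naturality follows from that of $h(W)\to\Pi W$.
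\end{proof}

Local connectedness served only to define $\Pi$. On any site, the same proof shows
that both systems compute $\RMap(X,Y)$ for every locally fibrant $Y$.

\section{Rigid hypercovers of simplicial schemes}

Let $X$ be a locally noetherian simplicial scheme. Take for $\mc{C}$ an essentially
small full category of noetherian schemes, with the \'etale topology, which contains
the affine opens of the $X_s$ and is closed under passing to schemes of finite type.
For a scheme $N$, the space $K(N)$ depends only on the small \'etale site of $N$.
The following results will be used.

\begin{itemize}
\item[(A)] Suppose $N$ is noetherian of finite Krull dimension, with residue fields
of bounded cohomological dimension. Then there is a common bound $c$ for the
cohomological dimensions of the quasi-compact \'etale $N$-schemes $N'$, with
arbitrary abelian coefficients ($3.29$, \cite{CM}). Postnikov towers therefore
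converge (\S$2$, Theorem $1.37$, \cite{MV}), and $K(N')\to(\tau_{\leq m}K)(N')$ is
$(m-c)$-connected for $m>c$. The same holds for spectra, and for $p$-local spectra
only the $p$-cohomological dimensions need be bounded ($2.10$, $2.11$, \cite{CM}).
\item[(B)] If $(N,D)$ is an affine henselian pair, then $H^q(N,F)\cong H^q(D,F)$ for
every torsion abelian \'etale sheaf $F$. For $q=0$ this holds for every sheaf of
sets (\cite{Ga}).
\item[(C)] If $D$ is an affine closed subscheme of a quasi-separated scheme $P$,
there is an affine scheme $N$, \'etale over $P$, with $N\times_PD=D$
($1.2$, \cite{AHHR}).
\item[(D)] If $N$ is noetherian and geometrically unibranch, then $H^1(N,\Z)=0$, and
$H^q(N,A)=0$ for $q>0$ and every $\Q$-vector space $A$. Indeed, constant sheaves on
$N$ are direct images from its generic points, where one can use Galois cohomology.
\end{itemize}

\begin{lem} \label{nbhd}
Suppose $P$ is geometrically unibranch and satisfies the hypotheses of {\rm(A)}. Let
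$C_1,\dots,C_r$ be affine closed subschemes of $P$ such that
$C_I=\bigcap_{i\in I}C_i$ is nonempty, connected and geometrically unibranch for
each nonempty $I$. Let $D$ be their union as a subscheme and $L$ their union as a
subsheaf. Then for every Kan complex $K$ and vertex $k$, the map
\begin{displaymath}
\colim_N\pi_i(K(N),k)\to\pi_i(K(L),k)
\end{displaymath}
is bijective for $i\geq1$. Here $N$ runs over the connected affine \'etale
$P$-schemes equipped with a lift of $D$.
\end{lem}
\begin{proof}
The scheme $D$ is connected, and it is affine by Chevalley's theorem. By (C) the
schemes $N$ form a nonempty cofiltered system, whose limit is the henselization of
any one of them along $D$.

First, $\colim H^\ast(N,A)\to H^\ast(L,A)$ is bijective for each abelian group $A$.
To see this, note that $H^\ast(D,A)\cong H^\ast(L,A)$, since both are computed by the
Mayer-Vietoris spectral sequence of the $C_I$. For torsion $A$ the claim thus
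follows from (B). For a $\Q$-vector space $A$, both sides are $A$ in degree zero by
(D) and the same spectral sequence. The general case follows because
$A\to A\otimes\Q$ has torsion kernel and cokernel.

Write $\Omega_kK\simeq\pi_1(K,k)\times K'$ with $K'$ connected. Since $N$ and $L$ are
connected, it suffices to show that $\colim K'(N)\to K'(L)$ is an equivalence. Both
sides preserve homotopy pullbacks in $K'$, and they agree on Eilenberg-Mac Lane
spaces. The space $K'$ is simple, so its Postnikov tower is principal, and the two
sides agree on each $\tau_{\leq m}K'$. By (A), any given homotopy group of $K'(N)$ is
that of $(\tau_{\leq m}K')(N)$ for large $m$, independently of $N$. The same holds for
$K'(L)$, which is a finite homotopy limit of the $K'(C_I)$.
\end{proof}

Recall the definitions of \S$4$, \cite{Fr}. Geometric points take values in fixed,
sufficiently large, algebraically closed fields. A \emph{rigid cover} of a scheme
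$N$ is a disjoint union, over all geometric points $y$ of $N$, of connected
separated \'etale $N$-schemes $U_y$, each with a \emph{distinguished} geometric
point over $y$. A \emph{rigid hypercover} of $X$ is a bisimplicial scheme $U\to X$
for which each map
\begin{displaymath}
U_{s,t}\to N_{s,t}U=(\mathrm{cosk}^{X_s}_{t-1}U_{s,\bullet})_t
\end{displaymath}
is a rigid cover, and the horizontal operators preserve distinguished points. The
vertical degeneracies are understood to preserve them too, as is needed to form
rigid products. Rigid hypercovers, with the maps that preserve distinguished
points, form a directed system, and $X_\et=\{\Pi dU\}$.

Say that a locally noetherian scheme has \emph{finite virtual dimension} if each
affine open has finite Krull dimension, and the fields $k(x)(\sqrt{-1})$ have
bounded cohomological dimension on it. By Serre's theorem, adjoining $\sqrt{-1}$
does not change the cohomological dimension of a field that is not formally real.

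\begin{thm} \label{rigidthm}
Suppose $X$ is a locally noetherian simplicial scheme such that either
\begin{itemize}
\item[\rm(a)] the degeneracies of $X$ are open immersions, or
\item[\rm(b)] each $X_s$ is geometrically unibranch and of finite virtual dimension.
\end{itemize}
Then the canonical map $h(X)\to X_\et$ of {\rm(\ref{can})} is an equivalence of
pro-spaces. In particular $T(X)$, $T_b(X)$ and $X_\et$ are pro-isomorphic.
\end{thm}
\begin{proof}
Fix a Kan complex $K$, and use the notation $Z$, $Y'$, $q_n$ of \S\ref{secthyp} for
$Y=\Gamma^\ast K$. Let $U$ be a rigid hypercover, $V\to dU$ a pullback of $q_n$, and
$R\to U$ the map of Lemma \ref{adj}. By Lemma \ref{verdier} it is enough to construct
a rigid hypercover $U'$ and a map $U'\to R$ whose composite to $U$ preserves
distinguished points. This is done by induction on total degree, without ever
altering earlier terms. Under (b), every component of every $U'_{s,t}$ will be
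affine and will have no formally real residue field.

Suppose the construction is complete in total degrees below $s+t$, and put
\begin{displaymath}
P=U_{s,t}\times_{M_{s,t}U}M_{s,t}U' .
\end{displaymath}
This is a finite limit of separated \'etale $U_{s,t}$-schemes. So it is a scheme,
separated and \'etale over $X_s$ and over $N_{s,t}U'$. Above each geometric point $y$
of $N_{s,t}U'$ there is exactly one point $p_y$ of $P$ whose horizontal faces and
image in $U_{s,t}$ are distinguished. Indeed, these coordinates must be the
distinguished lifts of the images of $y$, and those lifts are compatible because the
horizontal faces and $U'\to U$ preserve distinguished points. By the simplicial
identities, the degeneracies $U'_{s-1,t}\to P$ and $U'_{s,t-1}\to P$ take
distinguished points to points of the form $p_y$.

A degenerate bisimplex is determined by its boundary. Hence $L_{s,t}U'$ is a subsheaf
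of $P$, namely the union of the images of these degeneracies. Two different
degeneracies meet in the image of a double degeneracy, and each component has just
one distinguished point. So the images of two components meet only if they have the
same point $p_y$, and their intersection is then the image of a single component of
lower degree. It follows that
\begin{displaymath}
L_{s,t}U'=\coprod_yL_y,
\end{displaymath}
where $L_y$ is either empty, or connected and pointed by $p_y$.

The earlier stages give a map $L_y\to R_{s,t}$. For each $y$ one needs a connected,
separated, pointed \'etale scheme $U'_y$ over $(P,p_y)$, a pointed lift
$L_y\to U'_y$, and an extension $U'_y\to R_{s,t}$ over
$U_{s,t}\times_{M_{s,t}U}M_{s,t}R$. Then $U'_{s,t}=\coprod_yU'_y$ completes the
inductive step. There are three cases.

\emph{Case 1: $L_y$ is empty.} By the last claim of Lemma \ref{adj}, a map to
$R_{s,t}$ exists on some \'etale neighbourhood of $p_y$. Choose it connected and
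affine, with a root of $\tau^2+1$ or of $\tau^2+\tau+1$ in its ring of functions.

\emph{Case 2: $L_y$ is nonempty, and either {\rm(a)} holds or $p_y$ is vertically
degenerate.} Under (a), all degeneracies into $P$ are \'etale monomorphisms, so $L_y$
is an open subscheme of $P$. In the other situation, $L_y$ contains the image of a
component $C$ under a vertical degeneracy, and this image is open. Any other
component $C'$ contributing to $L_y$ meets $C$ in a component which maps to $C'$ by
a vertical degeneracy. That map is a section of a separated \'etale map, so it is an
isomorphism onto $C'$. Thus $L_y\cong C$. In both situations take $U'_y=L_y$.

\emph{Case 3: {\rm(b)} holds and $p_y$ is degenerate only horizontally.} Now $L=L_y$
is the union of finitely many locally closed affine subschemes $C_j$, where $C_j$ is
the image of a component under the horizontal degeneracy $s_j$. All their
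intersections are copies of earlier components, so they are connected and
geometrically unibranch. Replace $P$ by its component containing $p_y$.

For $i\neq j$ there is a retraction of $P$ onto $C_i$ which carries $C_j$ into
$C_i\cap C_j$: take $s_id_i$ if $j>i$, and $s_id_{i+1}$ if $j<i$. Also $C_i\cap C_j$
is closed in $C_i$, being a retract of that affine scheme. Hence
$C_i\cap\overline{C_j}\subset C_j$. So $P$ may be replaced by a connected
quasi-compact open which contains the $C_j$ as closed subschemes. It has no formally
real residue field, since it maps to $C_j$. Lemma \ref{nbhd} therefore applies.

Let $N$ be a neighbourhood as in that lemma, and put
$B=\Delta^s\times\Delta^t\times\Delta^n$. The required map $N\to R_{s,t}$ amounts to
a lift of a given map $N\times B\to Z$ to $Y'=\Gamma^\ast K\times_ZZ^{\Delta^1}$, the
lift being prescribed on $(N\times\partial B)\cup(L\times B)$. Since $N$ and $L$ are
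connected, the coordinate in $\Gamma^\ast K$ is a map $B\to K$ and extends uniquely.
The other coordinate is a solution of a lifting problem for the Kan fibration
\begin{displaymath}
\Map(N,Z)\to\Map(L,Z)
\end{displaymath}
against $\partial(B\times\Delta^1)\subset B\times\Delta^1$. As $s\geq1$, this boundary
is connected, and its image contains a vertex $k$ coming from $K$. By Lemma
\ref{nbhd}, the colimit of these fibrations over $N$ restricts to a trivial
fibration between the components of $k$. Since $B\times\Delta^1$ is finite, the
problem has a solution for some $N$. Take $U'_y=N$, pointed by $p_y\in L$.
\end{proof}

For constant $X$, part (a) is the theorem of Hoyois. The next statement sharpens the
weak equivalences of ($8.1$, \cite{Fr}) and \cite{Is}. Let $X^+$ be obtained from $X$
by forgetting the degeneracies and adjoining them freely, so that
$X^+_n=\coprod_{[n]\twoheadrightarrow[m]}X_m$.

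\begin{cor} \label{rigidcor}
On simplicial schemes satisfying {\rm(a)} or {\rm(b)}, Friedlander's type takes local
weak equivalences to equivalences of pro-spaces, and $X_\et$ is the homotopy colimit
of the $(X_s)_\et$. For every locally noetherian simplicial scheme $X$ one has
$h(X)\simeq(X^+)_\et$.
\end{cor}
\begin{proof}
The first two assertions hold for $h$. For the last, $X^+$ satisfies (a) and
$X^+\to X$ is a local weak equivalence.
\end{proof}

\subsection{A singular counterexample}

\begin{thm} \label{counter}
There is a simplicial scheme $X$, whose terms are connected reduced affine schemes
of finite type over $\CC$, such that $X_\et$ is not isomorphic to
$T(X)\cong T_b(X)$ as a pro-object of $\Ho(\sSet)$.
\end{thm}
\begin{proof}
Let $C=\mathbb{A}^2_\CC$, and enumerate $\Z^2$ as $(a_s,b_s)$ for $s\geq1$. Let
$Z_s\subset C$ be the union of the four lines through the sides of the unit square
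with lower left corner $(a_s,b_s)$. Write $j_s$ for the inclusion of its complement.
The Mayer-Vietoris sequence of the four lines gives a class
$\gamma_s\in H^1(Z_s,\Z)$. It has infinite order on every open subset of $Z_s$ that
contains the four corners.

Form $X_n$ from a base copy of $C$ by attaching, for each surjection
$\sigma:[n]\to[s]$ with $s\geq1$, a further copy $C_\sigma$ along $Z_s$. An operator
$\alpha:[m]\to[n]$ fixes the base copy. It maps $C_\sigma$ identically to
$C_{\sigma\alpha}$ if $\sigma\alpha$ is surjective, and to the base copy otherwise.
The projection $X_n\to C$ is finite, and the direct image of $\Z$ is
$\Z\oplus\bigoplus_\sigma j_{s!}\Z$. As $n$ varies, the summands belonging to $s$ form
the reduced cochains of $\Delta^s/\partial\Delta^s$ with coefficients in $j_{s!}\Z$.
Therefore
\begin{equation} \label{split}
H^q(X,\Z)=H^q(C,\Z)\oplus\bigoplus_{s\geq1}H^{q-s}(C,j_{s!}\Z).
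\end{equation}
Let $c_s\in H^{s+2}(X,\Z)$ correspond to the coboundary
$\delta\gamma_s\in H^2(C,j_{s!}\Z)$.

\emph{Claim: if $U\to X$ is a bisimplicial hypercover with each $U_{n,t}$ \'etale over
$X_n$, then some $c_s$ does not come from $H^{s+2}(\Pi dU,\Z)$.}

Choose an affine open $C_1\subset U_{0,0}$ that is finite \'etale and surjective over
a dense open $C'\subset C$. Since $\Z^2$ is Zariski dense, there is an $s$ for which
$C'$ contains the four corners of $Z_s$. Let $Z'\subset C_1$ be the preimage of
$Z_s$. The trace map shows that $\gamma_s$ is nonzero on $Z'$. Let $B$ be the
henselization of $C_1$ along $Z'$; it is regular and noetherian.

Let $X^{(s)}\subset X$ consist of the base copy and the $C_\sigma$ for which $\sigma$
has target $[s]$, and put $W=B\times_CX^{(s)}$. The cohomology of $W$ splits as in
(\ref{split}), and $c_s$ restricts to the coboundary of $\gamma_s|_{Z'}$ on $B$. This
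is nonzero because $H^1(B,\Z)=0$ by (D).

On the other hand, $W_n$ is finite over $B$, and the reduced preimage of $Z'$ in it is
just $Z'$. So $(W_n,Z')$ is a henselian pair. By (B), the composite
$Z'\to U_{0,0}\to U_{n,0}$ with the degeneracy extends uniquely to a map
$W_n\to U_{n,0}$ over $X_n$. Uniqueness makes these maps simplicial, so $W\to X$
factors through $U_{\bullet,0}\subset dU$. The components of $W_n$ are those of $Z'$,
so the simplicial set $\Pi W$ is discrete. Every class of positive degree coming from
$\Pi dU$ therefore vanishes on $W$. This proves the claim.

Now let $K=\prod_{s\geq1}K(\Z,s+2)$. For a pro-object $Q$ of $\Ho(\sSet)$ consider the
natural map
\begin{displaymath}
[Q,K]\to\prod_{s\geq1}H^{s+2}(Q,\Z).
\end{displaymath}
By (A), $K(X_n)$ is the product of the spaces $K(\Z,s+2)(X_n)$. Taking the homotopy
limit over $n$ shows that the map is bijective for $Q=T(X)$. For $Q=X_\et$ the target
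is again $\prod H^{s+2}(X,\Z)$ ($5.9$, \cite{Fr}), and by the claim $(c_s)$ is not in
the image.
\end{proof}

For this $X$, the local weak equivalence $X^+\to X$ does not induce a pro-isomorphism
of Friedlander's types. So the invariance of $T_b$ proved in ($5.5$, \cite{Mi}) does
not extend to $X_\et$ in general.

\section{Comparison with the \'etale shape}

For a noetherian scheme $X$, the pro-space $\sh(X)$ sends $K$ to the global sections
of the constant \'etale sheaf of spaces with value $K$, formed without
hypercompletion. Hypercompletion gives a map $h(X)\to\sh(X)$.

Fix a prime $p$, and let $E$ be $p$-local connective complex $K$-theory. The same
letter denotes the associated constant sheaves of spectra. There is a ring
homomorphism
\begin{displaymath}
E^0(X)=[\sh(X),\Omega^\infty E]\to[h(X),\Omega^\infty E]=\hat E^0(X).
\end{displaymath}
A torsor over $X$ under a finite group $G$ gives a map $\sh(X)\to BG$. It therefore
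gives a ring homomorphism $\rho\mapsto[\rho]$ from the complex representation ring
$R(G)$ to $E^0(X)$. The first lemma is essentially the example of Clausen and Mathew
mentioned in the Introduction.

\begin{lem} \label{survive}
Suppose $g$ is an element of the absolute Galois group of a point of $X$ which
generates a closed subgroup isomorphic to $\Z_p$. If the character of $\rho$ is
nonzero on the image of $g$ in $G$, then $[\rho]\neq0$ in $E^0(X)$.
\end{lem}
\begin{proof}
Restrict to the fixed field of $g$. One may then assume that the site is that of
finite continuous $\Z_p$-sets, that $G=\Z/p^n$, and that $\rho\neq0$. For such a set
$S$, let $\mc{G}(S)$ be the $p$-completion of
\begin{displaymath}
\colim_m\,(KU^\wedge_p)^{S_{h\Z/p^m}},
\end{displaymath}
where $m$ is large enough for $\Z/p^m$ to act on $S$. Each term takes finite sums to
products and satisfies descent for the Galois covers on which it is defined. Homotopy
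fixed points for a finite group commute with $K(1)$-local colimits, by Tate vanishing
(\cite{GS}, \cite{HS}). Hence $\mc{G}$ satisfies Galois descent and is a sheaf.

By Atiyah's theorem (\cite{At}), the $p$-adic $K$-theory of $B\Z/p^m$ is
$R(\Z/p^m)\otimes\Z_p$ in even degrees and zero in odd degrees. So
$\pi_0\mc{G}(\ast)$ is the $p$-adic completion of the free module on the finite order
characters of $\Z_p$. The map from the constant presheaf $E$ to $\mc{G}$ extends to
the sheafification. It sends $[\rho]$ to the element $\rho$ of this completion, which
is nonzero.
\end{proof}

\begin{lem} \label{die}
Suppose $X$ is affine and $\rho$ has virtual dimension zero. If $p=2$, suppose also
that $\mc{O}(X)$ contains a root of $\tau^2+1$ or of $\tau^2+\tau+1$. Then $[\rho]$ is
nilpotent in $\hat E^0(X)$.
\end{lem}
\begin{proof}
The torsor, and the root if needed, descend to a finitely generated subring. So one
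may assume that $X$ is of finite type over $\Z$. Its residue fields then have bounded
$p$-cohomological dimension. The class $[\rho]$ lifts to $\tau_{\geq1}E$, so its $N$th
power lifts to $\tau_{\geq N}E$. By (A), the hypercomplete global sections of
$\tau_{\geq N}E$ have trivial $\pi_0$ for large $N$.
\end{proof}

A scheme may have no nontrivial torsors at all, so classes will have to be extended
from open subsets.

\begin{lem} \label{extend}
Suppose $j:W\to X$ is an open immersion and $e\in E^0(W)$ is nilpotent in
$\hat E^0(W)$. Suppose each $x\notin W$ has an \'etale neighbourhood $V$, with trivial
residue extension at $x$, such that $e$ vanishes on $V\times_XW$. Then some power of
$e$ extends to an element of the kernel of $E^0(X)\to\hat E^0(X)$.
\end{lem}
\begin{proof}
Let $i:Z\to X$ be the closed complement, and use the cofibre sequence
$j_!E\to j_\ast E\to i_\ast i^\ast j_\ast E$. By noetherian induction there are closed
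sets $Z=Z_0\supset\dots\supset Z_r=\emptyset$ such that each reduced stratum
$Z_k\setminus Z_{k+1}$ lifts to one of the schemes $V$. The section $e$ of the sheaf
of rings $i^\ast j_\ast E$ therefore vanishes on each stratum.

If one section of a sheaf of ring spectra vanishes on an open set and another
vanishes on the closed complement, then their product is zero. Indeed, the second
lifts to the extension by zero from the open set, on which the first acts trivially.
By induction $e^r=0$ on $Z$, so $e^r$ lifts to a global section of $j_!E$.

Choose $N$ with $e^N=0$ in $\hat E^0(W)$, and take the image of this section under
\begin{displaymath}
j_!E\xrightarrow{j_!(e^N)}j_!E\to E .
\end{displaymath}
It restricts to $e^{r+N}$ on $W$. The functor $j_!$ preserves the maps that induce
isomorphisms on homotopy sheaves, so the hypercompletion of $j_!(e^N)$ is null.
\end{proof}

The torsors needed will come from the polynomials of the next lemma. As in
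F.~K.~Schmidt's theorem on henselian fields, the idea is to play two valuations
against each other.

\begin{lem} \label{poly}
Suppose $B$ is a noetherian domain which is not local, $0\neq b\in B$, and $p\geq5$.
Then there is a monic $f\in B[\tau]$ of degree $p$, irreducible over the fraction
field, with the following property. Over each residue field of $B$, either $f$ is
separable or it is a product of two coprime nonconstant factors, and the latter holds
wherever $b$ vanishes.
\end{lem}
\begin{proof}
Take $f=\tau^{p-2}(\tau-1)(\tau-w)+a$, with $w\in B$ and $a\in bB$ to be chosen. Over
no field is $f$ of the form $(\tau-\alpha)^p$. If it were, the coefficient of $\tau$
would give $p\alpha^{p-1}=0$, hence $f=\tau^p-\alpha^p$, hence $w=1+w=0$. Since $p$ is
prime, an inseparable polynomial of degree $p$ without a coprime factorization has
this form over the algebraic closure. This gives the stated alternative, and where
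$a=0$ the factorization is visible.

Choose distinct maximal ideals $\mathfrak m$, $\mathfrak m'$ and normalized discrete
valuations $v$, $v'$ of the fraction field centred on them (EGA II, $7.1.7$). The
values of each on $B\setminus0$ form a submonoid of $\mathbb{N}$ which generates $\Z$,
so they include all large integers. By the Chinese remainder theorem one can choose
$a\in bB$ with $v(a)>0$ prime to $p-1$ and $v'(a)>0$ prime to $2(p-2)$. Then choose $w$
with $v(w)>v(a)$ and $v'(w-1)>v'(a)$.

The Newton polygon shows that the irreducible factors of $f$ over the completion at
$v$ have degrees $p-1$ and $1$. At $v'$, the polygons of $f(\tau)$ and $f(1+\tau)$ give
irreducible factors of degrees $p-2$ and $2$. As $p\geq5$, no proper factor of $f$ is
compatible with both.
\end{proof}

\begin{thm} \label{shapethm}
Suppose $X$ is a connected noetherian scheme which is separated or Jacobson. Then the
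following are equivalent:
\begin{itemize}
\item[\rm(1)] $h(X)\to\sh(X)$ is an equivalence of pro-spaces;
\item[\rm(2)] the induced map $T(X)\to\sh(X)$ is a pro-isomorphism in $\Ho(\sSet)$;
\item[\rm(3)] $E^0(X)\to\hat E^0(X)$ is injective for every prime $p$;
\item[\rm(4)] $X$ is the spectrum of a henselian local ring whose residue field is
separably closed or real closed.
\end{itemize}
\end{thm}
\begin{proof}
Clearly (1) implies (2) and (2) implies (3). If $X$ is strictly henselian then global
sections are a stalk, so both pro-spaces are contractible. In the real closed case,
descent along the strictly henselian double cover identifies both with $B\Z/2$. Thus
(4) implies (1). It remains to show that (3) fails when (4) does. One may assume that
$X$ is reduced.

\emph{Step 1: the henselian case.} Suppose $X$ is henselian local. By the
Artin-Schreier theorem, its residue field has infinite absolute Galois group. Choose
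a connected finite \'etale cover $X'\to X$ of degree at most two on which $\tau^2+1$
or $\tau^2+\tau+1$ has a root. The Galois group of the residue field of $X'$ is
infinite and torsion-free. So it contains an element $g$ generating a copy of $\Z_p$,
for some $p$.

Choose a Galois cover of $X$ dominating $X'$, with group $G$, in which $g$ is
nontrivial. Let $H\subset G$ correspond to $X'$, and put $\rho=|H|-\CC[H]\in R(H)$.
Then $\rho^2=|H|\rho$, so Lemma \ref{die} gives $|H|^N[\rho]=0$ in $\hat E^0(X')$ for
some $N$. The transfer for $X'\to X$ is pulled back from that for $BH\to BG$, which is
induction on representations. Hence $|H|^N[\mathrm{Ind}_H^G\rho]$ vanishes in
$\hat E^0(X)$. The character of $\mathrm{Ind}_H^G\rho$ has value $|G|$ at $g$, so this
class is nonzero in $E^0(X)$ by Lemma \ref{survive}.

\emph{Step 2: choice of charts.} From now on $X$ is not henselian local. Recall that a
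noetherian local ring is henselian exactly when every domain finite over it is local.
If all irreducible components of $X$ were henselian local, then by connectedness they
would share their closed point, and this criterion would make $X$ henselian local. So
some component $X_1$ is not henselian local. Let $F$ be its function field. Cover
$X_1$ by nonempty affine opens $\Spec A_1,\dots,\Spec A_m$, with no $A_i$ a field.

No $A_i$ is henselian local. In the Jacobson case this holds because a local Jacobson
domain is a field. In the separated case, suppose $A_i$ is henselian with maximal
ideal $\mathfrak m\neq0$, and let $v$ be a discrete valuation of $F$. The group
$1+\mathfrak m$ is divisible by some prime, so $v$ vanishes on it and
$v(\mathfrak m)\geq0$. Applying this to $a^nu$, for $a\in A_i$ and
$0\neq u\in\mathfrak m$, gives $v(A_i)\geq0$. Every nongeneric point of $X_1$ is the
centre of such a $v$, and centres are unique. So $X_1=\Spec A_i$, a contradiction.

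It follows that the integral closure of $A_i$ in an algebraic closure of $F$ is not
local, since every domain finite over $A_i$ embeds in a quotient of it. Purely
inseparable extensions do not change spectra. So there is a finite Galois extension
$F'/F$ which is the fraction field of a finite non-local $A_i$-algebra $B_i\subset F'$
for each $i$. Choose a nonempty affine open $W_0$ of $X$, contained in every
$\Spec A_i$, over which all the $B_i$ are \'etale. Choose $0\neq b_i\in A_i$ vanishing
off $W_0$.

\emph{Step 3: the class.} Put $n=m[F':F]$ and choose a prime $p>\max(n,3)$. Apply Lemma
\ref{poly} to $B_i$ and $b_i$ to obtain $f_i$. Let $W\subset W_0$ be the nonempty
affine open above which all the $f_i$ are separable. Restricting
$\coprod\Spec B_i[\tau]/(f_i)$ and $\coprod\Spec B_i$ to $W$ gives finite \'etale maps
\begin{displaymath}
W''\to W'\to W
\end{displaymath}
of degrees $p$ and $n$. They define a torsor over $W$ under $G=\Sigma_p\wr\Sigma_n$,
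the symmetry group of $n$ blocks of $p$ letters. Let $M$ be the space of complex
functions on the letters, modulo those that are constant on each block. Put
\begin{displaymath}
\rho=\sum_k(-1)^k\Lambda^kM,\qquad e=[\rho]\in E^0(W).
\end{displaymath}
The character of $\rho$ is $g\mapsto\det(1-g\,|\,M)$. In particular $\rho$ has
dimension zero, so $e$ is nilpotent in $\hat E^0(W)$ by Lemma \ref{die}.

However, $e$ is not nilpotent in $E^0(W)$. The absolute Galois group of $F'$ preserves
each block and acts transitively on it, because the conjugates of the $f_i$ are
irreducible over $F'$. A pro-$p$ Sylow subgroup therefore acts on each block through a
group of order $p$. Since $n<p$, it is not the union of the $n$ kernels. So it contains
an element $g$ acting as a $p$-cycle on every block. This element generates a copy of
$\Z_p$ by the Artin-Schreier theorem, and $\det(1-g\,|\,M)=p^n$. Lemma \ref{survive}
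thus applies to every power of $\rho$.

\emph{Step 4: extension to $X$.} It remains to check the local hypothesis of Lemma
\ref{extend}. Call a set of letters \emph{mixed} if it is not a union of blocks. The
stabilizer of a mixed set fixes a nonzero vector of $M$, so $\rho$ restricts to zero on
it. Hence $e$ vanishes on the finite \'etale $W$-scheme $S$ of mixed subsets of the
fibres of $W''$.

For $x\notin X_1$, take $V=X\setminus X_1$. For $x\in X_1\setminus W$, let $A^h$ be the
henselization of $\mc{O}_{X_1,x}$. By passage to the limit it suffices to find a
section of $S$ over
\begin{displaymath}
W\times_X\Spec\mc{O}^h_{X,x}=W\times_{X_1}\Spec A^h .
\end{displaymath}
If $x\in\Spec A_i$, then $B_i\otimes_{A_i}A^h$ is a product of henselian local rings,
one for each prime above $x$, and coprime factorizations lift to these factors.

Suppose $x\notin W_0$, and choose any such $i$. Then $b_i$ vanishes at $x$, so $f_i$ has
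a coprime factorization over every factor. Selecting one of the two polynomials over
each factor and taking its roots gives a mixed subset of every fibre. Suppose instead
that $x\in W_0$. Then some $f_i$ is inseparable at some prime above $x$, and so has a
coprime factorization over the corresponding factor. That factor is finite \'etale
over $A^h$, so its spectrum maps onto $\Spec A^h$. The roots of one of the two
polynomials again give a mixed subset of every fibre.

Lemma \ref{extend} now produces a nonzero element in the kernel of
$E^0(X)\to\hat E^0(X)$.
\end{proof}

\begin{cor}
With the hypotheses of Theorem \ref{shapethm}, $\sh(X)$ is contractible if and only if
$X$ is strictly henselian local.
\end{cor}
\begin{proof}
If $\sh(X)$ is contractible then $E^0(X)=\Z_{(p)}$. This injects into $\hat E^0(X)$, as
one sees by restricting to a geometric point. So (4) holds, and the real closed case
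is excluded because its shape is $B\Z/2$. The converse was noted above.
\end{proof}

\end{document}
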